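# Homotopy theory of means with a fixed number of arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each fixed $n$ we determine which finite-dimensional CW complexes admit an $n$-mean, solving for these spaces a problem of Aumann and Eckmann. For arbitrary complexes we reduce the problem to the primes $p\le n$, and show that a strictly cyclic unital operation of arity $p$ splits a connected space, at $p$, into Eilenberg–Mac Lane spaces. In particular, Moore's theorem on commutative monoids holds at the prime $2$ without associativity.

**Contents.** 1 Introduction. 2 Preliminaries. 3 Equivariant homotopy theory of powers. 4 Means with a fixed number of arguments. A Postnikov towers.

## 1 Introduction

This paper continues the study of spaces with means begun by Aumann [Aum44] and Eckmann [Eck54]. For $n\ge 2$, an *$n$-mean* on a space $X$ is a continuous map $m\colon X^n\to X$ such that

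$$m(x_{\sigma(1)},\dots,x_{\sigma(n)})=m(x_1,\dots,x_n)\quad\text{for }\sigma\in\Sigma_n,\qquad m(x,\dots,x)=x.\tag{1.1}$$

The problem is to decide which spaces admit one. In topological social choice theory [CH83], these maps are the continuous, anonymous and unanimous aggregation rules for $n$ agents.

Let $X$ be a CW complex. It has an $n$-mean exactly when each component does, so we take it to be connected. Two necessary conditions are classical [Eck54, EGH62]: $X$ is an H-space, and its homotopy groups are uniquely $n$-divisible. They settle the problem for finite complexes, which must be contractible. Weinberger [Wei04] showed that a general $X$ has $n$-means for *all* $n$ exactly when it has the weak homotopy type of a product of rational Eilenberg–Mac Lane spaces. For a single $n\ge3$ the classical conditions do not suffice, and to our knowledge no classification was available, even for open manifolds.

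Two natural constructions fall short. First, a connected infinite loop space with $n$ inverted has an averaging map that is symmetric up to coherent homotopy. This need not yield the strict symmetry in (1.1). Second, one can compose operations of small arity, as in $m(m(x_1,x_2),m(x_3,x_4))$. This gives strict symmetry, but only under a wreath product.

Our approach comes from the work of Bonventre and Pereira on equivariant operads [BP]. There, an operation fixed by a subgroup is viewed as a *norm map*, an equivariant map out of a power of $X$. The subgroups that fix operations are tracked under composition by means of wreath powers, and equivalences are tested on the fixed points of subgroups.

We use these ideas as follows. Wreath powers of a cyclic operation are invariant under Sylow subgroups. The resulting norm maps assemble into an equivariant self-map of a power of $X$, and its mapping telescope is equivalent to $X$ on every fixed point set. The equivariant Whitehead theorem then produces an operation that is strictly invariant under the whole group.

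### 1.1 Main Results

The arguments apply to any transitive permutation group, so we state the results in that generality. A *complex* is a CW complex, and each connected complex has a chosen vertex $*$. A *GEM* is a space weakly equivalent to a product of Eilenberg–Mac Lane spaces of abelian groups. H-spaces are not assumed associative.

**Definition 1.2.** Let $G\le\Sigma_n$ be transitive, with $n\ge2$. A *$G$-mean* on $X$ is a $G$-invariant map $m\colon X^n\to X$ with $m(x,\dots,x)=x$.

For a prime $p$, a *$p$-cyclic multiplication* on $X$ is a map $\mu\colon X^p\to X$ that is invariant under cyclic permutations and satisfies $\mu(x,*,\dots,*)=x$.

Thus an $n$-mean is a $\Sigma_n$-mean, and a $2$-cyclic multiplication is a strictly commutative multiplication with a unit.

**Theorem I.** *Let $G\le\Sigma_n$ be transitive, with $n\ge 2$. A connected complex admits a $G$-mean if and only if its homotopy groups are uniquely $n$-divisible and it has a $p$-cyclic multiplication for every prime $p$ dividing $|G|$.*

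Theorem I is proved in §4.1. To describe which spaces have cyclic multiplications we use the following invariant.

**Definition 1.3.** Let $X$ be a connected H-space with Hurewicz map $h\colon\pi_kX\to H_kX$. The integers $r$ such that $s\circ h=r\cdot\mathrm{id}$ for some homomorphism $s\colon H_kX\to\pi_kX$ form an ideal. Its nonnegative generator is the *Hurewicz exponent* $e_k(X)$.

**Theorem II.** *A connected complex $X$ with a $p$-cyclic multiplication is an H-space, and every $e_k(X)$ is prime to $p$. In particular, $X_{(p)}$ is a GEM.*

Moore's theorem says that a connected commutative topological monoid is a GEM; see [DT58, §7]. Theorem II, also proved in §4.1, shows that at the prime $2$ associativity is unnecessary. The classification below is proved in §4.2.

**Theorem III.** *Let $G\le\Sigma_n$ be transitive, with $n\ge2$. If a connected complex $X$ admits a $G$-mean, then:*

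*(i) $X$ is an H-space;*

*(ii) the homotopy groups of $X$ are uniquely $n$-divisible;*

*(iii) every $e_k(X)$ is prime to $|G|$.*

*These conditions are sufficient if $X$ is finite-dimensional, or has finitely many nonzero homotopy groups, or is local at a prime. For a finite-dimensional H-space, (iii) is equivalent to:*

*(iii′) $\pi_kX$ is uniquely $|G|$-divisible for all $k\ge2$.*

So a connected finite-dimensional complex, such as a smooth manifold, has an $n$-mean exactly when it is an H-space with $\pi_1$ uniquely $n$-divisible and all higher homotopy groups uniquely $n!$-divisible.

**Corollary IV.** *For a connected complex $X$, the set of $n$ for which $X$ has an $n$-mean has the form*
$$M(D,q)=\{\,n \mid 2\le n<q,\ \text{every prime factor of } n \text{ lies in } D\,\},$$
*where $D$ is a set of primes and $q$ is a prime or $\infty$. Each such set occurs for a complex of dimension at most $6$. If the set is infinite, then $X$ is a GEM.*

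**Remark 1.4.** The closest earlier work concerns primes not dividing $|G|$. Adams [Ada61] constructed commutative multiplications on odd spheres with $2$ inverted. Iriye and Kono [IK85] studied mod $p$ retractions of $X^n/G$ onto $X$, and obtained homotopy commutative multiplications on H-spaces localized at odd primes. We claim no novelty for the case where $|G|$ is invertible. At the remaining primes, obstructions for spheres go back to James [Jam57] and Landweber [Lan70]. Finiteness results related to Corollary 3.6 appear in [AC64, Arl88].

Passing to Sylow subgroups and splitting idempotents by telescopes are standard devices. The iteration in §3.2 is a homotopical analogue of Aumann's procedure for raising the arity of a numerical mean [Aum34], used for matrices in [ALM04].

### 1.2 Examples

(a) The localized sphere $S^3[1/2]$ has a $2$-mean but no $4$-mean. The space $S^3[1/6]$ has $n$-means exactly for $n=2,3,4$.

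(b) A connected $p$-local H-space that is not a GEM has an $n$-mean exactly when $n<p$.

(c) The infinite loop space $BU[1/n]$ has no $n$-mean for $n\ge3$. Indeed, a prime $p$ dividing $n-1$ divides $n!$ but not $n$, and $BU_{(p)}$ is not a GEM.

(d) Let $\mathcal O$ be a topological operad with $\mathcal O(0)=*$ and $\mathcal O(1)$ path connected. Suppose some operation is fixed by a permutation of order $p$. Then every connected complex with an $\mathcal O$-action is a GEM at $p$. To see this, put the base point in all inputs outside one $p$-cycle, and apply Lemma 2.7(i) and Theorem II.

We finish with a limitation of the results.

**Remark 1.5.** For arbitrary complexes, our necessary and sufficient criterion is Theorem I; the explicit conditions of Theorem III do not suffice. In fact, no criterion in terms of Postnikov sections can suffice. Proposition A.2 gives two H-spaces with equivalent Postnikov sections in every degree, only one of which has a $3$-mean.

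### 1.3 Outline

In §2 we collect facts about powers of a space and replace strict identities by conditions on homotopy groups. The main work is in §3, where we treat $p$-groups by wreath powers and then pass from subgroups to the whole group. The main results are deduced in §4. Appendix A contains a homological lemma and the example announced in Remark 1.5.

## 2 Preliminaries

We work with compactly generated spaces. For countable or locally finite complexes, finite products then carry the usual topology. All acting groups and indexing sets are finite. We write $P_kX$ for the Postnikov section of $X$ that retains the homotopy groups in degrees at most $k$.

### 2.1 Powers and their fixed points

Let $X$ be a connected complex and $S$ a nonempty $G$-set. The group $G$ acts on $X^S$ by $(gx)_s=x_{g^{-1}s}$. We write $\Delta$ both for the diagonal map $X\to X^S$ and for its image. For a subgroup $L\le G$,

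$$(X^S)^L\cong X^{S/L}.\tag{2.1}$$

**Remark 2.2.** By (2.1), each fixed point set is connected, contains $\Delta$, and is a nonequivariant retract of $X^S$. Its homotopy groups therefore inject into those of $X^S$. Consequently, the effect of a based $G$-map between powers on the homotopy groups of fixed point sets is determined by its effect on the underlying homotopy groups.

The next lemma is an elementary form of the cofibrant symmetric pushout powers property used in [BP].

**Lemma 2.3.** *The inclusions into $X^n$ of the diagonal and of the wedge of the coordinate axes have the $\Sigma_n$-equivariant homotopy extension property.*

*Proof.* Parametrize the cells of $X$ by simplices. Starting from either subspace, attach the product cells of $X^n$ in order of dimension. Such a cell is parametrized by a product of simplices $D$, and its stabilizer $H$ permutes the factors belonging to the same cell of $X$.

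The part of $D$ already present is either $\partial D$, or $D$, or the union of $\partial D$ with the diagonal of $D$. In each case its inclusion is the realization of an inclusion of simplicial $H$-sets. Hence $X^n$ is obtained from the given subspace by attaching equivariant cells. ∎

If $X$ is the realization of a simplicial set, then $X^S$ is a $G$-CW complex, and $X^S/G$ is a CW complex with the quotient skeleta. Every complex is homotopy equivalent to such a realization of the same dimension.

We use the following classical results, in which $SP^mX=X^m/\Sigma_m$.

**Theorem 2.4.**

*(i)* [May96, Ch. I] *A based $G$-map of $G$-CW complexes that is a weak equivalence on all fixed point sets is a based $G$-homotopy equivalence.*

*(ii)* [DT58] *For connected $X$ and $k\ge1$, one has $\pi_kSP^\infty X\cong H_kX$, and the inclusion $X\to SP^\infty X$ induces the Hurewicz map.*

*(iii)* [DP61, §12], [Ste72] *For connected $X$, one has $H_i(SP^\infty X,SP^mX)=0$ for $i\le m$.*

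### 2.2 Sums and Hurewicz exponents

**Definition 2.5.** A *sum* on a set $S$ is a based map $X^S\to X$ whose restriction to each coordinate axis induces the identity on all homotopy groups.

Setting some inputs of a sum equal to $*$ gives a sum. So does substituting sums, in disjoint variables, into a sum. The existence of a $G$-invariant sum on a given $G$-set depends only on the homotopy type of $X$.

For an H-space $X$, let $R_X\subseteq\mathbb Q$ be the subring generated by the inverses of the primes that act invertibly on $\pi_*X$.

**Lemma 2.6.** *Let $X$ be a connected complex.*

*(i) If $X$ has a sum on a set with at least two elements, then $X$ is an H-space. An H-space has sums on all finite sets, and each sum induces addition on homotopy groups.*

*(ii) If $X$ is an H-space and $\rho\in R_X$, there is a based map $[\rho]\colon X\to X$ inducing multiplication by $\rho$.*

*Proof.* (i) Restrict the sum to two inputs. Its restrictions to the two axes are homotopy equivalences, and precomposing with their inverses gives an H-structure. Conversely, iterated products in an H-space are sums. A homomorphism $(\pi_kX)^S\to\pi_kX$ that is the identity on each factor is addition.

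(ii) Power maps realize the nonnegative integers. The shear map $(x,y)\mapsto(x,xy)$ is a homotopy equivalence. Restricting its inverse to the first axis and projecting to the second gives $[-1]$. If a prime $\ell$ acts invertibly, a homotopy inverse of $[\ell]$ realizes $1/\ell$. Composites of these maps realize all of $R_X$. ∎

**Lemma 2.7.** *Let $X$ be a connected complex.*

*(i) $X$ has a $p$-cyclic multiplication if and only if it has a $C_p$-invariant sum on $\{1,\dots,p\}$.*

*(ii) Let $G\le\Sigma_n$ be transitive, with $n\ge2$. Then $X$ has a $G$-mean if and only if it has a $G$-invariant sum on $\{1,\dots,n\}$ and $\pi_*X$ is uniquely $n$-divisible.*

*Proof.* (i) A cyclic multiplication is an invariant sum. Conversely, an invariant sum $\sigma$ restricts to the same homotopy equivalence $f$ on every axis. If $u$ is a based homotopy inverse of $f$, the restriction of $u\sigma$ to the wedge is equivariantly homotopic to the fold map. Extend this homotopy by Lemma 2.3.

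(ii) A $G$-mean $m$ is based, and by transitivity it restricts to the same map $f$ on every axis. Writing homotopy groups multiplicatively, we have
$$a=m_*(a,\dots,a)=f_*(a)^n=f_*(a^n).$$
So $f_*$ is bijective. Composing $m$ with a homotopy inverse of $f$ gives an invariant sum. By Lemma 2.6 all homotopy groups are abelian, and the display shows that $f_*$ is inverse to multiplication by $n$.

Conversely, if $\sigma$ is an invariant sum, then $\sigma\Delta$ induces multiplication by $n$ and so has a homotopy inverse $u$. The restriction of $u\sigma$ to $\Delta$ is homotopic to the identity. Extend this homotopy by Lemma 2.3. ∎

**Remark 2.8.** We record some properties of the exponents of a connected H-space $X$.

(a) One has $e_1(X)=1$, and $e_i(P_kX)=e_i(X)$ for $i\le k$.

(b) If $e_k(X)\ne0$, it is divisible by no prime $\ell$ that acts invertibly on $\pi_kX$. Otherwise we could replace $s$ by $\ell^{-1}s$ in Definition 1.3.

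(c) By the universal coefficient theorem, every $s\colon H_kX\to\pi_kX$ comes from a map $X\to K(\pi_kX,k)$, which induces $sh$ on $\pi_k$. Hence $X$ is a GEM if all $e_k(X)$ equal $1$.

(d) Localizing $X$ localizes its homotopy and reduced homology groups. Hence $X_{(p)}$ is a GEM if all $e_k(X)$ are prime to $p$.

## 3 Equivariant homotopy theory of powers

Throughout this section $X$ is a connected H-space, which we take to be the realization of a simplicial set. We write $\operatorname{add}_S\colon(\pi_*X)^S\to\pi_*X$ for addition.

In §3.1 we construct sums invariant under $p$-groups. In §3.2 we pass from subgroups of coprime indices to the whole group. In §3.3 we treat a single subgroup, at the cost of truncating $X$ and multiplying by a power of the index.

### 3.1 Wreath powers and norm maps

**Definition 3.1.** A group $G$ is *admissible* for $X$ if $X$ has a $G$-invariant sum on every finite $G$-set.

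The trivial group is admissible by Lemma 2.6. The next result uses the closure under wreath powers that underlies the pseudo indexing systems of [BP].

**Proposition 3.2.** *If $X$ has a $C_p$-invariant sum on $\{1,\dots,p\}$, then every $p$-group is admissible.*

*Proof.* Let $\mu_1$ be the given sum, and define
$$\mu_{j+1}=\mu_1\circ(\mu_j\times\dots\times\mu_j)\colon X^{p^{j+1}}\to X.$$
Then $\mu_j$ is a sum invariant under the $j$-fold wreath product $C_p\wr\dots\wr C_p$. This is a Sylow $p$-subgroup of $\Sigma_{p^j}$.

Let $H$ be a $p$-group and $S$ an $H$-set. Add fixed points to $S$ until it has $p^j$ elements, for some $j\ge1$. By Sylow's theorem, the enlarged set can be numbered so that $H$ acts through the wreath product. Now set the added inputs of $\mu_j$ equal to $*$. ∎

**Lemma 3.3.** *Let $S$ be a $G$-set and let $T=\coprod_iG/H_i$, with each $H_i$ admissible. There is a based $G$-map*
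$$N_{S,T}\colon X^S\to X^T\qquad\text{with}\qquad (N_{S,T})_*=\Delta_*\circ\operatorname{add}_S.$$

*Proof.* Choose an $H_i$-invariant sum $\sigma_i$ on $S$, and put
$$N_{S,T}(x)_{gH_i}=\sigma_i(g^{-1}x).$$
Invariance of $\sigma_i$ makes this well defined, and the formula is $G$-equivariant. Each component is a sum. ∎

### 3.2 Equivariant telescopes

The following is the central step of the paper.

**Proposition 3.4.** *Let $H_1,\dots,H_l\le G$ be admissible subgroups whose indices generate the unit ideal of $R_X$. Then $G$ is admissible.*

*Proof.* Choose $\rho_i\in R_X$ with $\sum_i\rho_i[G:H_i]=1$, and put $T=\coprod_iG/H_i$. Define
$$\varepsilon\colon(\pi_*X)^T\to\pi_*X,\qquad \varepsilon(a)=\sum_i\rho_i\sum_{t\in G/H_i}a_t.$$
Then $\varepsilon\Delta_*=\mathrm{id}$.

Applying $[\rho_i]$ to every coordinate in $G/H_i$ defines a $G$-map $X^T\to X^T$. Following it by $N_{T,T}$ gives a based $G$-map
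$$U\colon X^T\to X^T,\qquad U_*=\Delta_*\varepsilon.$$
Thus $U_*$ is an idempotent with image $\Delta_*(\pi_*X)$. By Remark 2.2, the same is true of the map induced by $U$ on $\pi_*((X^T)^L)$, for every subgroup $L\le G$.

After a based $G$-homotopy we may assume that $U$ is cellular. Let $Z$ be the reduced mapping telescope of
$$X^T\xrightarrow{U}X^T\xrightarrow{U}\cdots,$$
and let $j\colon X^T\to Z$ be the inclusion of the first term. Then $Z$ is a $G$-CW complex and $Z^L$ is the telescope of $U^L$. In particular $Z^L$ is connected. The colimit of the iterates of an idempotent is its image, so
$$j\Delta\colon X\to Z^L$$
induces an isomorphism on homotopy groups for every $L$.

Give $X$ the trivial action. By Theorem 2.4(i), the map $j\Delta\colon X\to Z$ has a based $G$-homotopy inverse $\phi$. The composite $\nu=\phi j\colon X^T\to X$ is then strictly $G$-invariant. Since $jU\simeq j$,
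$$\nu_*=\nu_*U_*=\nu_*\Delta_*\varepsilon=\varepsilon.$$
For any $G$-set $S$, the invariant map $\nu N_{S,T}$ induces $\varepsilon\Delta_*\operatorname{add}_S=\operatorname{add}_S$. It is therefore a sum. ∎

In particular, taking the trivial subgroup shows that $G$ is admissible whenever $|G|$ is invertible in $R_X$.

### 3.3 Compression into the diagonal

**Proposition 3.5.** *Let $H\le G$ be an admissible subgroup of index $r$, let $S$ be a $G$-set, and let $k\ge1$. There is a based $G$-invariant map $X^S\to P_kX$ inducing $r^{k+2}\operatorname{add}_S$ in degrees at most $k$.*

*Proof.* Put $T=G/H$, $f=N_{S,T}$ and $U=N_{T,T}$. Since $T$ is transitive, $\Delta=(X^T)^G$, so $U$ maps $\Delta$ to itself.

Let $L\le G$. The inclusion $\Delta\subseteq(X^T)^L$ is injective on homotopy groups, so every relative homotopy class of this pair comes from an absolute one. By Remark 2.2, $U$ sends all absolute classes into the image of $\pi_*\Delta$. Thus $U$ is trivial on relative homotopy. Both spaces are connected, so for every $i\ge0$ and every map
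$$\psi\colon(D^i,S^{i-1})\to((X^T)^L,\Delta),$$
the composite $U\psi$ is homotopic, relative to $S^{i-1}$, to a map into $\Delta$.

We now construct maps $f_i$, based $G$-homotopic to $U^if$, that send the $(i-1)$-skeleton of $X^S$ into $\Delta$. Start with $f_0=f$. Given $f_i$, the previous paragraph compresses $Uf_i$ into $\Delta$ on each equivariant cell $G/L\times D^i$, relative to its boundary. We keep the base point fixed. Equivariant homotopy extension gives $f_{i+1}$.

Let $Y$ be the $(k+1)$-skeleton of $X^S$. Then $f_{k+2}$ restricts to a $G$-invariant map $Y\to\Delta\cong X$. It induces $r^{k+2}\operatorname{add}_S$ in degrees at most $k$, because
$$(U^{k+2}f)_*=r^{k+2}\Delta_*\operatorname{add}_S.$$
The remaining cells of $X^S/G$ have dimension at least $k+2$. Hence the composite $Y/G\to X\to P_kX$ extends over $X^S/G$. ∎

**Corollary 3.6.** *If $H\le\Sigma_{k+1}$ is admissible, then $e_k(X)$ divides $[\Sigma_{k+1}:H]^{k+2}$. In particular, $e_k(X)\ne0$ for every connected H-space $X$.*

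*Proof.* Let $r$ be the index. Proposition 3.5 gives a map $SP^{k+1}X\to P_kX$ whose restriction to $X$ induces $r^{k+2}$ on $\pi_k$. The target is an H-space, hence simple. The obstructions to extending the map over $SP^\infty X$ therefore lie in
$$H^{i+1}(SP^\infty X,SP^{k+1}X;\pi_iX),\qquad i\le k,$$
and these groups vanish by Theorem 2.4(iii). By Theorem 2.4(ii), the extension induces a homomorphism $s\colon H_kX\to\pi_kX$ with $sh=r^{k+2}$. For the last claim, take $H$ trivial. ∎

## 4 Means with a fixed number of arguments

We first deduce Theorems I and II from §3. We then prove a converse to Theorem II for spaces with finitely many nonzero homotopy groups, which leads to Theorem III.

### 4.1 Reduction to cyclic multiplications

*Proof of Theorem I.* Suppose $X$ has a $G$-mean. By Lemma 2.7(ii), its homotopy groups are uniquely $n$-divisible and it has a $G$-invariant sum on $\{1,\dots,n\}$. If $p$ divides $|G|$, choose an element of $G$ of order $p$ and one of its $p$-cycles. Setting all inputs outside that cycle equal to $*$ gives a $C_p$-invariant sum. Lemma 2.7(i) then gives a $p$-cyclic multiplication.

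Conversely, suppose the stated conditions hold. Then $X$ is an H-space by Lemma 2.6(i), and all Sylow subgroups of $G$ are admissible by Proposition 3.2. Their indices have greatest common divisor $1$, so $G$ is admissible by Proposition 3.4. Lemma 2.7(ii) gives a $G$-mean. ∎

*Proof of Theorem II.* The space $X$ is an H-space by Lemma 2.6(i). By Proposition 3.2, a Sylow $p$-subgroup of $\Sigma_{k+1}$ is admissible. Its index is prime to $p$, and so is $e_k(X)$ by Corollary 3.6. The last claim is Remark 2.8(d). ∎

### 4.2 The classification

**Proposition 4.1.** *Let $X$ be a connected complex that is an H-space, with $\pi_iX=0$ for $i>k$. If all $e_i(X)$ are prime to $p$, then $X$ has a $p$-cyclic multiplication.*

*Proof.* We construct two $C_p$-invariant maps $X^p\to X$ that induce coprime multiples of addition.

Proposition 3.5, applied to the trivial subgroup of $C_p$, gives an invariant map $\tau$ inducing $p^{k+2}\operatorname{add}$.

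For the second map, put $r=e_1(X)\cdots e_k(X)$. Realize $A=\prod_{i\le k}K(\pi_iX,i)$ as the realization of a simplicial abelian group. By Remark 2.8(c), there is a based map $a\colon X\to A$ inducing multiplication by $r$ on all homotopy groups. We claim that there is a based map $b\colon A\to X$ such that $ba$ induces multiplication by a power of $r$.

Replace $a$ by the inclusion of $X$ in its mapping cylinder $M$. By Lemma A.1 and the universal coefficient theorem, each group $H^{i+1}(M,X;\pi_iX)$ is annihilated by a power of $r$. The identity of $X$ extends over the relative $1$-skeleton of $M$.

Suppose we have a map to $X$ on the relative $i$-skeleton, whose restriction to $X$ induces a power of $r$. Postcomposing with $[r^e]$ multiplies its obstruction class in $H^{i+1}(M,X;\pi_iX)$ by $r^e$. For large $e$ the class vanishes, so the new map extends over the next skeleton after a change on the relative $i$-cells. For $i>k$ there is no obstruction. This proves the claim.

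Say that $ba$ induces $r^j$. Then
$$\tau'(x_1,\dots,x_p)=b\big(a(x_1)+\dots+a(x_p)\big)$$
is invariant and induces $r^j\operatorname{add}$. Choose integers $u,v$ with $up^{k+2}+vr^j=1$. The pointwise product of $[u]\tau$ and $[v]\tau'$ in the H-space $X$ is a $C_p$-invariant sum. Now apply Lemma 2.7(i). ∎

**Lemma 4.2.** *Let $B$ be a $\mathbb Z_{(p)}$-module and $k\ge2$. If the mod $p$ cohomology of $K(B,k)$ vanishes in large degrees, then $p$ acts invertibly on $B$.*

*Proof.* By the computations of Cartan and Serre, $H^*(K(\mathbb Z,k);\mathbb F_p)$ is nonzero in arbitrarily large degrees, and $H^*(K(\mathbb F_p,k);\mathbb F_p)$ maps onto it. If $B\ne pB$, the reduction $\mathbb Z\to\mathbb F_p$ factors through $B$, contradicting the hypothesis.

So $B$ is divisible. If it had $p$-torsion, it would have a summand $\mathbb Z/p^\infty$. But $K(\mathbb Z/p^\infty,k)$ has the mod $p$ cohomology of $K(\mathbb Z,k+1)$, which again contradicts the hypothesis. ∎

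*Proof of Theorem III.* Necessity follows from Theorems I and II. For sufficiency, assume (i)–(iii) and let $p$ divide $|G|$. By Theorem I and Lemma 2.7(i), it is enough to construct a $C_p$-invariant sum on $\{1,\dots,p\}$.

If $X$ has finitely many nonzero homotopy groups, use Proposition 4.1.

Suppose $X$ has dimension $d\ge1$. We may take it to be the realization of a simplicial set, so that $X^p/C_p$ has dimension at most $k=pd$. The map $t\colon X\to P_kX$ induces a bijection on based homotopy classes of maps from complexes of dimension at most $k$. By Remark 2.8(a) and Proposition 4.1, $P_kX$ has a $p$-cyclic multiplication. The composite
$$X^p/C_p\to(P_kX)^p/C_p\to P_kX$$
therefore lifts to $X$ up to homotopy. On an axis the lift is a lift of $t$, so it is homotopic to the identity. This gives the required sum.

Suppose $X$ is local at a prime $\ell$. If $p\ne\ell$, then $p$ is invertible in $R_X$ and Proposition 3.4 applies. If $p=\ell$, then $X$ is a GEM by Remark 2.8(d). It is then equivalent to the realization of a simplicial abelian group, whose addition gives the sum.

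Finally, let $X$ be a finite-dimensional connected H-space. If (iii) holds and $p$ divides $|G|$, then $X_{(p)}$ is a GEM with mod $p$ cohomology in finitely many degrees. Applying Lemma 4.2 to its factors shows that $p$ acts invertibly on $(\pi_kX)_{(p)}$, and hence on $\pi_kX$, for $k\ge2$. This is (iii′). Conversely, (iii′) implies (iii) by Corollary 3.6 and Remark 2.8(a),(b). ∎

*Proof of Corollary IV.* If $X$ is not an H-space, the set is empty and equals $M(\emptyset,2)$. Otherwise, let $D$ be the set of primes acting invertibly on $\pi_*X$. Let $q$ be the least prime for which $X$ has no $q$-cyclic multiplication, or $\infty$ if there is none. By Theorem I the set is $M(D,q)$.

If this set is infinite, then $q=\infty$. Theorem II gives $e_k(X)=1$ for all $k$, so $X$ is a GEM.

For the realization claim, take $S^1[D^{-1}]\times S^3_{(q)}$, omitting the second factor if $q=\infty$. The factors are H-spaces with mapping telescope models of dimensions $2$ and $4$. By Theorem III, the product has an $n$-mean exactly when $n\in M(D,q)$. ∎

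## Appendix A. Postnikov towers

This appendix supplies the lemma used in Proposition 4.1 and the example promised in Remark 1.5.

### A.1 Equivalences up to bounded torsion

The following is an instance of Serre's theory of classes of abelian groups [Ser53]. We include a proof because we assume neither simple connectivity nor finite type.

**Lemma A.1.** *Let $a\colon X\to A$ be a map of connected simple complexes. Suppose the kernels and cokernels of $a$ on homotopy groups are annihilated by an integer $r\ge1$. Then each $H_i(A,X)$ is annihilated by a power of $r$.*

*Proof.* Let $\mathcal C$ be the Serre class of abelian groups annihilated by some power of $r$. A homomorphism is an isomorphism modulo $\mathcal C$ exactly when it has an inverse up to multiplication by a power of $r$. All additive functors therefore preserve such isomorphisms.

If $B\in\mathcal C$, then $\tilde H_i(K(B,k))\in\mathcal C$ for all $i$. For $k=1$, write $B$ as the union of its finite subgroups and use the Künneth theorem: any integer annihilating $B$ annihilates the reduced homology. For larger $k$, use the Serre spectral sequence of the path fibration.

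Now let $B\to B'$ be an isomorphism modulo $\mathcal C$, with kernel $B_0$ and image $I$. The fibrations
$$K(B_0,k)\to K(B,k)\to K(I,k),\qquad K(I,k)\to K(B',k)\to K(B'/I,k)$$
have trivial local coefficients. Their spectral sequences show that $K(B,k)\to K(B',k)$ is a homology isomorphism modulo $\mathcal C$.

Since $X$ and $A$ are simple, their Postnikov fibrations also have trivial local coefficients. Comparing Serre spectral sequences shows inductively that each $P_kX\to P_kA$ is a homology isomorphism modulo $\mathcal C$. The result follows by taking $k>i$. ∎

### A.2 An obstruction invisible in Postnikov sections

**Proposition A.2.** *There are connected H-spaces $X_0$ and $X_1$ with $P_kX_0\simeq P_kX_1$ for all $k$, such that $X_0$ has a $3$-mean and $X_1$ does not.*

*Proof.* Put $R=\mathbb Z[1/3]$ and $R'=\mathbb Z[1/6]$. Let $B=K(R,2)$, with fundamental class $\iota$, and let $W=\Omega S^5[1/6]$. The ring $H^*(W;R')$ is a divided power algebra on a primitive class $w$ of degree $4$. The groups $\pi_iW$ for $i>4$ are finite of odd order.

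For $\epsilon\in\{0,1\}$, let $X_\epsilon$ be a CW model of the homotopy fiber of
$$\theta_\epsilon=w+\tfrac{\epsilon}{2}\iota^2\pmod R\ \colon\ B\times W\to K(R'/R,4).$$
The cross term in the coproduct of $\tfrac12\iota^2$ is $\iota\times\iota$, which vanishes modulo $R$. So $\theta_\epsilon$ is an H-map and $X_\epsilon$ is an H-space. On $X_\epsilon$, the class $w+\tfrac\epsilon2\iota^2$ lifts to a class $c\in H^4(X_\epsilon;R)$.

*The Postnikov sections agree.* For $k\ge4$, the space $P_kX_\epsilon$ is the fiber of $\theta_\epsilon$ on $B\times P_kW$. Start with the map $\tfrac12\iota^2\colon B\to P_4W$ and lift it up the Postnikov tower of $W$. The $k$-invariants are loop maps with finite coefficient groups of odd order, so taking an odd power of the map kills each obstruction.

We obtain $\phi\colon B\to P_kW$ with $\phi^*w=\tfrac N2\iota^2$ for some odd $N$. The self-equivalence $(x,y)\mapsto(x,\phi(x)y)$ pulls $\theta_0$ back to $\theta_1$. Hence $P_kX_0\simeq P_kX_1$.

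*The space $X_0$ has a $3$-mean.* Write $X_0\simeq B\times W'$, where $W'$ is the fiber of $w$ modulo $R$. By Proposition 3.4, $W$ has a symmetric sum $\sigma\colon SP^3W\to W$. Using an abelian group model of $K(R',4)$, the class $\sigma^*w$ is represented by
$$[y_1,y_2,y_3]\mapsto w(y_1)+w(y_2)+w(y_3).$$
Indeed, the two classes agree on $W^3$, and pullback from $SP^3W$ is injective because $6$ is invertible in $R'$.

On $SP^3W'$ this class lifts to coefficients in $R$, since $w$ does so on $W'$. Hence $SP^3W'\to W$ lifts to $W'$. The lift is a sum, because $\pi_*W'\to\pi_*W$ is injective. The space $B$ also has a symmetric sum, and $\pi_*X_0$ is uniquely $3$-divisible. Lemma 2.7(ii) gives a $3$-mean.

*The space $X_1$ has no $3$-mean.* Otherwise Theorem I gives a strictly commutative unital multiplication $\mu$ on $X_1$. We have $X_1[1/2]\simeq K(R',2)\times W$. In cohomology with coefficients in $R'$, unitality therefore gives
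$$\mu^*\iota=\iota_1+\iota_2,\qquad \mu^*w=w_1+w_2+\lambda\iota_1\iota_2$$
for some $\lambda\in R'$, where subscripts indicate the two factors.

Map $\mathbb{CP}^\infty$ into the first factor of $X_1[1/2]$, square using $\mu$, and project to $W$. This pulls $w$ back to $\lambda z^2$, where $z$ generates $H^2(\mathbb{CP}^\infty)$. For every prime $\ell\ge5$ the class $w^\ell$ is divisible by $\ell$, so $\ell$ divides $\lambda$. Thus $\lambda=0$, and with coefficients in $R'$,
$$\mu^*c=c_1+c_2+\iota_1\iota_2.$$

Choose a map $S^2\to X_1$ on which $\iota$ evaluates to $1$. Then $c$ evaluates to $1$ on the induced map $S^2\times S^2\to X_1$. By strict commutativity, this map factors through the degree two quotient $S^2\times S^2\to SP^2S^2=\mathbb{CP}^2$. Since $c$ has coefficients in $R$, its value lies in $2R$. This is a contradiction, as $1\notin 2\mathbb Z[1/3]$. ∎
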